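\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman{*}), ref=\roman{*}}

\theoremstyle{plain}
\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{proposition}[theorem]{\indent Proposition}
\newtheorem{question}[theorem]{\indent Question}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{\indent Remark}

\newcommand{\iten}{\widehat{\otimes}_\varepsilon}
\newcommand{\sten}{\widehat{\otimes}_{\varepsilon,s,N}}

\title[Octahedrality of injective tensor products]{A short proof of octahedrality for injective symmetric tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Langemets, Lima and Rueda Zoca that all injective symmetric tensor powers of an octahedral Banach space are octahedral. It starts from the definition and rests on the fact that a convex norming subset of the dual ball is weak$^*$ dense. All degrees are treated at once, including the even ones, where the original argument misses a sign. We also prove their two non-symmetric stability theorems directly, and answer their question about even powers of weakly octahedral spaces.
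\end{abstract}

\maketitle

\section{Introduction}

Throughout, Banach spaces are real and non-zero, and $B_X$ and $S_X$ denote the closed unit ball and the unit sphere of $X$. The space $X$ is called
\begin{enumerate}
\item \emph{octahedral} (OH) if, given $x_1,\ldots,x_k\in S_X$ and $\varepsilon>0$, some $y\in S_X$ satisfies $\|x_i+y\|>2-\varepsilon$ for every $i$;
\item \emph{almost square} (ASQ) if, given $x_1,\ldots,x_k\in S_X$ and $\varepsilon>0$, some $y\in B_X$ satisfies $\|y\|>1-\varepsilon$ and $\|x_i\pm y\|<1+\varepsilon$ for every $i$.
\end{enumerate}
These are the definitions used in \cite{llr}, the second one being written there with sequences. See \cite{god,hlp,all} for their origins.

Langemets, Lima and Rueda Zoca \cite{llr} studied how these properties pass to tensor products. The result they single out as their main one, \cite[Theorem~3.1]{llr}, states that the injective symmetric tensor product $\sten X$ is OH for every $N\in\mathbb N$ if $X$ is OH.

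Their proof, the only one we know of, relies on a description of octahedrality by simultaneous extension of functionals (\cite[Theorem~3.21]{lan}, \cite[Theorem~3.5]{hlp}). Written out from the definition, it runs as follows. The given tensors are approximated by tensors over a finite-dimensional subspace $E$. A rescaling estimate and a finite net of $S_E$ yield a vector $y$ with $\|x+ty\|\geq(1-\varepsilon)(\|x\|+|t|)$ on $E\times\mathbb R$ \cite[Proposition~2.4]{hlp}. Functionals are then defined on $E+\mathbb Ry$, estimated, extended to $X$, and scaled back into the dual ball.

We replace all of these steps with one observation: a certain set of weak$^*$ limits is convex and norming, hence dense in $B_{X^*}$. The only tools are an ultrafilter and the theorems of Hahn--Banach and Banach--Alaoglu. The proof also covers even $N$, for which the tensor $y^N$ chosen in \cite{llr} does not suffice (see Remark~\ref{rem:sign}).

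Section~\ref{sec:tensor} deals briefly with the two non-symmetric results announced in the abstract of \cite{llr}. Section~\ref{sec:sym} can be read independently. It contains the whole proof of the main theorem, namely Lemma~\ref{lem} and Theorem~\ref{thm:main}. In Section~\ref{sec:remarks} we answer a question from \cite[Remark~3.5]{llr}.

We write $L(X,Y)$ for the space of bounded operators from $X$ to $Y$. When a reference has an arXiv identifier, our numbering and comments refer to the arXiv version.

\section{Tensor product spaces}\label{sec:tensor}

We regard $w\otimes z\in X\otimes Y$ as the operator $f\mapsto f(w)z$ from $X^*$ to $Y$. For $y\in S_Y$, the condition $n(Y,y)=1$ means that the set $D(Y,y):=\{g\in B_{Y^*}:g(y)=1\}$ satisfies $\sup_{g\in D(Y,y)}|g(z)|=\|z\|$ for all $z\in Y$.

The first theorem applies in particular to the injective tensor product $H=X\iten Y$. The idea of choosing a rank one operator one factor at a time comes from \cite{blr}. It has been carried out with convex combinations of slices in \cite{blr}, with the extension theorem in \cite{llr} and \cite[Proposition~3.1]{llr2}, and with average roughness in \cite[Theorem~2.1]{hlp2}. The argument below is closest to the last of these, but needs no reformulation of octahedrality.

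\begin{theorem}[{\cite[Theorem~2.2]{llr}}]
Let $H$ be a closed subspace of $L(X^*,Y)$ which contains $X\otimes Y$ and consists of weak$^*$-to-weakly continuous operators. Suppose that $X$ is OH and that
\begin{enumerate}
\item $Y$ is OH, or
\item $n(Y,y)=1$ for some $y\in S_Y$.
\end{enumerate}
Then $H$ is OH.
\end{theorem}

\begin{proof}
If $x_1,\ldots,x_k$ lie in an OH space and $0<r<\|x_i\|\leq1$, then some unit vector $w$ satisfies
\begin{equation}\label{eq:oh}
\|x_i+w\|>1+r\quad\text{for every } i.
\end{equation}
To see this, apply the definition to the vectors $x_i/\|x_i\|$ with $\varepsilon=\min_i\|x_i\|-r$ and use the triangle inequality.

Fix $T_1,\ldots,T_k\in S_H$ and $0<r<1$. Choose $g_i\in B_{Y^*}$ with $\|T_i^*g_i\|>r$, taking $g_i\in D(Y,y)$ in case (ii). The functionals $x_i:=T_i^*g_i$ are weak$^*$ continuous, so they belong to $X$. Take $w\in S_X$ as in \eqref{eq:oh}. In case (ii) we get at once $\|T_i+w\otimes y\|\geq\|x_i+w\|>1+r$.

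In case (i), let $f_i\in S_{X^*}$ satisfy $f_i(x_i+w)>1+r$. Then $f_i(w)>r$ and $\|T_if_i\|\geq f_i(x_i)>r$. By \eqref{eq:oh} in $Y$, there is $z\in S_Y$ with $\|T_if_i+z\|>1+r$ for every $i$. Hence
\[
\|T_i+w\otimes z\|\geq\|T_if_i+z\|-(1-f_i(w))>2r.
\]
In both cases it remains to take $r$ close to $1$.
\end{proof}

For almost squareness we keep the compactness argument of \cite{llr}, and only replace its appeal to \cite[Theorem~2.4]{all} by convexity. The two cases stated in \cite{llr} are $Z=Y$ and $Z=Y^*$.

\begin{theorem}[{\cite[Theorem~2.6]{llr}}]
Let $H$ be a closed subspace of $L(Z,X)$ which consists of compact operators and contains $\varphi\otimes X$ for some $\varphi\in S_{Z^*}$. If $X$ is ASQ, then so is $H$.
\end{theorem}

\begin{proof}
Fix $T_1,\ldots,T_k\in S_H$ and $\varepsilon>0$. The set $\bigcup_iT_i(B_Z)$ has a finite $\varepsilon$-net of points $s_jx_j$, with $x_j\in S_X$ and $0\leq s_j\leq 1$. Take $y\in B_X$ with $\|y\|>1-\varepsilon$ and $\|x_j\pm y\|<1+\varepsilon$ for every $j$. For $|t|\leq1$, the vector $s_jx_j+ty$ is a convex combination of the four vectors $\pm x_j\pm y$. Therefore $\|T_i\pm\varphi\otimes y\|\leq1+2\varepsilon$, while $1-\varepsilon<\|\varphi\otimes y\|\leq 1$.
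\end{proof}

\section{Symmetric tensor product spaces}\label{sec:sym}

Let $K$ be the ball $B_{X^*}$ with the weak$^*$ topology, in which it is compact. A symmetric tensor $u=\sum_j\lambda_jx_j^N$, with $\lambda_j\in\mathbb R$, defines the continuous function $u(f)=\sum_j\lambda_jf(x_j)^N$ on $K$. By definition, its injective symmetric norm is $\sup_{f\in K}|u(f)|$. Thus
\[
\sten X=\overline{\operatorname{span}}\{x^N:x\in X\}\subseteq C(K).
\]
For $y,z\in X$ this space contains the function $y^{N-1}z\colon f\mapsto f(y)^{N-1}f(z)$, which is the uniform limit of $((y+tz)^N-y^N)/(Nt)$ as $t\to0$.

The statement of the next lemma is not new. It follows from the extension theorem mentioned in the Introduction, and also from Deville's result on convex combinations of weak$^*$ slices \cite[Proposition~3]{dev} together with Bourgain's lemma \cite[Lemma~II.1]{ggms}. The point is that it has a direct proof which uses none of them. The ultrafilter below plays the role of the canonical $\ell_1$-type sequences of \cite{ksw}, and the separation step is standard (compare \cite[Lemma~2.3]{blr}).

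\begin{lemma}\label{lem}
Let $X$ be OH, let $U_1,\ldots,U_k$ be non-empty open subsets of $K$, and let $r<1$. Then there are $y\in S_X$ and $f_i\in U_i$ such that $f_i(y)>r$ for every $i$.
\end{lemma}

\begin{proof}
Octahedrality says that the sets $\{y\in S_X:\|x+y\|>2-\varepsilon\}$, for $x\in S_X$ and $\varepsilon>0$, have the finite intersection property. Let $\mathcal U$ be an ultrafilter on $S_X$ containing them, write $\lim_y$ for limits along $\mathcal U$, and put
\[
C:=\Bigl\{w^*\text{-}\lim_y g_y:\ (g_y)_{y\in S_X}\subseteq K,\ \lim_y g_y(y)=1\Bigr\}\subseteq K.
\]
This set is convex, because limits are linear.

Given $x\in S_X$, choose $g_y\in K$ with $g_y(x+y)=\|x+y\|$. The numbers $g_y(x)$ and $g_y(y)$ are at most $1$ and their sum tends to $2$, so both tend to $1$. Hence $g(x)=1$ for some $g\in C$. Thus no $x\in S_X$ strictly separates a point of $K$ from $C$, and $C$ is dense in $K$ by the Hahn--Banach theorem.

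So each $U_i$ contains a point $w^*\text{-}\lim_y g^i_y$ with $\lim_yg^i_y(y)=1$. Each of the $2k$ conditions $g^i_y\in U_i$ and $g^i_y(y)>r$ holds on a member of $\mathcal U$. Choose $y$ satisfying all of them, and put $f_i:=g_y^i$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.1]{llr}}]\label{thm:main}
If $X$ is an OH Banach space, then $\sten X$ is OH for every $N\in\mathbb N$.
\end{theorem}

\begin{proof}
Fix $u_1,\ldots,u_k\in\sten X$ of norm one and $0<r<1$. Choose signs $\sigma_i\in\{-1,1\}$ for which the open sets $\{f\in K:\sigma_iu_i(f)>r\}$ are non-empty. By Lemma~\ref{lem} there is $y\in S_X$ such that the open sets
\[
V_i:=\{f\in K:\sigma_iu_i(f)>r,\ f(y)>r\}
\]
are non-empty too. Applied to the sets $\sigma_iV_i$, the lemma gives $z\in S_X$ and $f_i\in V_i$ with $\sigma_if_i(z)>r$. Then $v:=y^{N-1}z$ satisfies $\sigma_iv(f_i)>r^N$ and $0<\|v\|\leq1$, so
\[
\Bigl\|u_i+\frac{v}{\|v\|}\Bigr\|\geq\sigma_iu_i(f_i)+\frac{\sigma_iv(f_i)}{\|v\|}>r+r^N
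\quad\text{for every } i.
\]
The right-hand side tends to $2$ as $r\to1$.
\end{proof}

\begin{rem}\label{rem:sign}
For odd $N$ we may take every $\sigma_i=1$, apply the lemma only once, and use $v=y^N$. This tensor is used for all $N$ in \cite{llr}, where each $u_i$ is assumed to take a value close to $+1$. For even $N$ that assumption fails for $u=-x^N$, and indeed $\|-x^N+y^N\|\leq1$ for all $x,y\in S_X$. The second vector $z$ supplies the missing sign. The proof in \cite{llr} can be repaired in the same way, by a second use of the extension theorem. We borrowed the product $y^{N-1}z$ from the projective setting, where it appears with functionals in place of vectors in \cite[Section~3]{blr3} and \cite[Proposition~3.6]{llr}.
\end{rem}

\section{A remark and an open question}\label{sec:remarks}

A space is \emph{locally octahedral} (LOH) if it satisfies the definition of OH for pairs $x_1=x$, $x_2=-x$. By \cite[Theorem~3.3]{hlp}, $X$ is \emph{weakly octahedral} (WOH) exactly when every non-empty open subset of $K$ has norm diameter two. The next result was proved for odd $N$ in \cite[Proposition~3.4]{llr}, and the even case was asked in \cite[Remark~3.5]{llr}. The proof of Theorem~\ref{thm:main} adapts to both.

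\begin{proposition}
If $X$ is WOH, then $\sten X$ is LOH for every $N\in\mathbb N$.
\end{proposition}

\begin{proof}
Fix $u\in\sten X$ of norm one and $0<r<1$. For each non-empty open $W\subseteq K$ there are $f,g\in W$ and $z\in S_X$ with $f(z)-g(z)>1+r$, and hence with $f(z)>r$ and $g(z)<-r$.

Replacing $u$ by $-u$ if necessary, assume that $U:=\{f\in K:u(f)>r\}$ is non-empty. Taking $W=U$, we find $y\in S_X$ such that $V:=\{f\in U:f(y)>r\}$ is non-empty. Now take $f$, $g$ and $z$ as above for $W=V$, and put $v:=y^{N-1}z$. Then $v(f)>r^N$, $v(g)<-r^N$ and $\|v\|\leq1$. Evaluation at $f$ and at $g$ gives $\bigl\|u\pm v/\|v\|\bigr\|>r+r^N$.
\end{proof}

Our argument does not settle the other question in \cite[Remark~3.5]{llr}, which we state in terms of octahedrality.

\begin{question}
If $X$ is WOH and $N\geq2$, must $\sten X$ be WOH?
\end{question}

\end{document}
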